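# Permanental roots follow the eigenvalues: a short proof of the rotated semicircle law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the zeros of $\operatorname{Per}(zI-H_N)$, for $H_N$ in the GOE or GUE, converge almost surely to the semicircle law on the imaginary axis. A sign symmetry and Gaussian concentration turn Wigner's theorem into an upper bound for this polynomial. Because the polynomial is monic, the upper bound forces the matching lower bound. No moment of the permanent is evaluated. The argument extends to Gaussian matrices with a variance profile.

## 1. Introduction

Let $H_N$ have density proportional to $\exp(-\frac{\beta N}{4}\operatorname{Tr}H^2)$ on the $N\times N$ real symmetric matrices ($\beta=1$, GOE) or Hermitian matrices ($\beta=2$, GUE). The matrices $H_1,H_2,\dots$ are defined on one probability space, with arbitrary dependence between them. Let $\mu_{\rm sc}$ be the measure with density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. Let $\zeta_{1,N},\dots,\zeta_{N,N}$ be the zeros of $P_N(z)=\operatorname{Per}(zI-H_N)$, counted with multiplicity.

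**Theorem 1.** *Almost surely, for every bounded continuous $f:\mathbb C\to\mathbb C$,*
$$\frac1N\sum_{j=1}^N f(\zeta_{j,N})\longrightarrow\int f(ix)\,d\mu_{\rm sc}(x).$$
*Moreover, almost surely, $\frac1N\log|P_N(z)|\to\int\log|z-ix|\,d\mu_{\rm sc}(x)$ in $L^1_{\rm loc}(\mathbb C)$.*

### Previous results

Fyodorov [5] conjectured the first assertion, and Feng and Yao [4] proved it. They start from Fyodorov's duality formulas, reduce them to scalar integrals, and evaluate a weighted $L^2$ norm exactly. They pass to a supremum norm using Hermite polynomials and Mehler's formula. They then apply two theorems of weighted potential theory from [10]. They pose the second assertion as a question.

Koehler and Leung [9] extended the almost sure zero law to $\alpha$-determinants of Wigner matrices with finite fourth moments. They also proved a functional limit theorem, the absence of outliers with high probability, and a central limit theorem. Their method normalizes by a Hermite polynomial and analyses a polymer gas after a resummation over matchings. We do not recover these finer results.

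### What is new

The main contribution is the proof in Section 2, which deduces Theorem 1 from the ordinary semicircle law and treats both ensembles at once. It uses no duality formula, orthogonal polynomials, generating functions, polymer estimates or equilibrium measures.

The proof also gives a more general statement, which to my knowledge is new. For Hermitian Gaussian matrices with a variance profile, the permanental roots follow the rotated eigenvalue distribution, whether or not it is a semicircle (Theorem 2).

### Credit for ideas

For the GOE and GUE, the identity in Lemma 1 is due to Fyodorov [5, (1.15) and §7], who derived it from integral representations. We prove it directly by averaging over signs, in the manner of Godsil and Gutman [6].

Lemma 2 uses concentration for spectral statistics as in [7]. Han and Song [8] compare permanents and determinants of non-Hermitian matrices through their second moments, and they also use Gaussian concentration for the upper bound. Their lower bound uses fourth moments and small-ball estimates. Ours is the deterministic Lemma 3.

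Lemma 3 is an elementary form of the classical principle that a sharp upper bound can determine the zero distribution of monic polynomials [10, §III.4]. Jensen's formula was applied to zeros of random permanents in [3], and the coordinate $w+1/w$ also appears in [9].

### Results used without proof

We use Jensen's formula, the identity $\Delta\log|z|=2\pi\delta_0$, and two textbook facts.

**(W) Wigner's theorem** [1, Theorems 2.1.1 and 2.2.1]. For the GOE and GUE, the mean eigenvalue distribution $\mu_N=\mathbb E\,\frac1N\sum_j\delta_{\lambda_j(H_N)}$ converges weakly to $\mu_{\rm sc}$.

**(C) Gaussian concentration** [2, Theorem 5.5]. If $g$ is a standard Gaussian vector in a Euclidean space and $F$ is a real $L$-Lipschitz function, then $\log\mathbb E\,e^{F(g)}\le\mathbb E F(g)+L^2/2$.

## 2. Proof of Theorem 1

We first undo the rotation. Put
$$R_N(z)=i^{-N}P_N(iz)=\operatorname{Per}(zI+iH_N).$$
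This polynomial is monic of degree $N$, and its zero distribution is $\nu_N=\frac1N\sum_j\delta_{\zeta_{j,N}/i}$. For a probability measure $\rho$ on $\mathbb C$ with finite first moment, write $U_\rho(z)=\int\log|z-\zeta|\,d\rho(\zeta)$. Set
$$u_N=\frac1N\log|R_N|=U_{\nu_N},\qquad p_N=\frac1{2N}\log\mathbb E|R_N|^2,\qquad U=U_{\mu_{\rm sc}}.$$
We must show that, almost surely, $u_N\to U$ in $L^1_{\rm loc}(\mathbb C)$ and $\nu_N\to\mu_{\rm sc}$ weakly.

### From the permanent to the determinant

**Lemma 1.** *For $H=H_N$ and every $z\in\mathbb C$,*
$$\mathbb E|\operatorname{Per}(zI+iH)|^2=\mathbb E|\det(zI-H)|^2.$$

*Proof.* For a cycle $c=(j_1\,\dots\,j_\ell)$ of length $|c|=\ell\ge1$, put $H_c=H_{j_1j_2}\cdots H_{j_\ell j_1}$. A term in the expansion of either polynomial takes the summand $z$ at some diagonal positions and permutes the remaining indices. The terms are therefore indexed by families $\Gamma$ of disjoint cycles in $\{1,\dots,N\}$.

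A cycle $c$ contributes $-H_c$ to the determinant and $i^{|c|}H_c$ to the permanent. Hence
$$\det(zI-H)=\sum_\Gamma T_\Gamma,\qquad \operatorname{Per}(zI+iH)=\sum_\Gamma\omega_\Gamma T_\Gamma,$$
where
$$T_\Gamma=z^{N-\sum_{c\in\Gamma}|c|}\prod_{c\in\Gamma}(-H_c),\qquad \omega_\Gamma=\prod_{c\in\Gamma}i^{|c|-2}.$$

Let $S(\Gamma)$ be the set of undirected edges, loops included, of the cycles of $\Gamma$ whose length is not $2$. These cycles are the connected components of $S(\Gamma)$, and a $2$-cycle contributes the factor $1$ to $\omega_\Gamma$. So $S(\Gamma)$ determines $\omega_\Gamma$.

Changing the sign of one entry $H_{jk}$, together with its mirror image, preserves the law of $H$. Since a $2$-cycle contributes a squared modulus, this change multiplies $T_\Gamma$ by $-1$ if $\{j,k\}\in S(\Gamma)$ and fixes it otherwise. Thus $\mathbb E[T_\Gamma\overline{T_{\Gamma'}}]=0$ unless $S(\Gamma)=S(\Gamma')$, and in that case $\omega_\Gamma\overline{\omega_{\Gamma'}}=1$. The two second moments agree term by term. ∎

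### The upper bound

**Lemma 2.** *For $z\notin\mathbb R$ we have $\limsup_{N\to\infty} p_N(z)\le U(z)$, and $p_N(z)\le|z|+4$ for all $N$.*

*Proof.* Let $y=\operatorname{Im}z$ and $F(H)=\log|\det(zI-H)|^2$ for Hermitian $H$. The derivative of $F$ in a direction $A$ is $-2\operatorname{Re}\operatorname{Tr}[(zI-H)^{-1}A]$. Since $\|(zI-H)^{-1}\|_{\rm HS}\le\sqrt N/|y|$, the function $F$ is $(2\sqrt N/|y|)$-Lipschitz for the Hilbert–Schmidt norm.

For this norm, $H_N$ is $\sqrt{2/(\beta N)}$ times a standard Gaussian vector. So (C) applies with $L^2=8/y^2$, and Lemma 1 gives
$$p_N(z)=\frac1{2N}\log\mathbb E\,e^{F(H_N)}\le U_{\mu_N}(z)+\frac{2}{Ny^2}.\tag{1}$$
The function $x\mapsto\log|z-x|$ is continuous on $\mathbb R$ and grows logarithmically. Also $\int x^2\,d\mu_N=\frac1N\mathbb E\operatorname{Tr}H_N^2\le2$. By (W) and uniform integrability, $U_{\mu_N}(z)\to U(z)$. This proves the first claim.

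For the second, move $z$ one unit vertically away from the real axis, to a point $z'$. This increases $|\det(zI-H_N)|$, so $p_N(z)\le p_N(z')$. Apply (1) at $z'$ and use $\log|z'-x|\le|z'-x|-1\le|z|+|x|$. This gives $p_N(z)\le|z|+\sqrt2+2$. ∎

### The lower bound

Let $\mathbb D$ be the open unit disc and $dA$ the area measure. Let $m$ be the law of $w+1/w$, where $w$ is uniform on $\mathbb D$. Then $\int|z|\,dm<\infty$. The map $w\mapsto z=w+1/w$ is a conformal bijection from $\mathbb D\setminus\{0\}$ onto $\mathbb C\setminus[-2,2]$, and $1/|w|\le1+|z|$. Hence $m$ has a density, and
$$\frac{dm}{dA}(z)=\frac{|w|^4}{\pi|1-w^2|^2}\ge\frac1{4\pi(1+|z|)^4}.\tag{2}$$

**Lemma 3.** *Let $\rho$ be a probability measure on $\mathbb C$ with finite first moment. Then $U_\rho\in L^1(m)$ and $\int U_\rho\,dm\ge\frac12$, with equality if $\rho$ is supported in $[-2,2]$.*

*Proof.* We have $w+1/w-\zeta=(1-\zeta w+w^2)/w$, and the mean of $\log(1/|w|)$ over $\mathbb D$ is $\frac12$. The integrable upper bound $\log|z-\zeta|\le|z|+|\zeta|$ lets us exchange integrals, so
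$$\int U_\rho\,dm=\frac12+\int G\,d\rho,\qquad G(\zeta):=\frac1\pi\int_{\mathbb D}\log|1-\zeta w+w^2|\,dA(w).\tag{3}$$
The polynomial $1-\zeta w+w^2$ equals $1$ at $w=0$. By Jensen's formula, $G(\zeta)\ge0$, with equality if this polynomial has no zero in $\mathbb D$. For $\zeta=2\cos\theta\in[-2,2]$ its zeros are $e^{\pm i\theta}$, so $G(\zeta)=0$.

Finally, $U_\rho$ has an integrable upper bound and its integral is at least $\frac12$, so $U_\rho\in L^1(m)$. ∎

### Conclusion

Write $t_+=\max(t,0)$. Since $t_+\le e^t$, for $z\notin\mathbb R$ we have
$$N^2\,\mathbb E\,\big(u_N(z)-p_N(z)\big)_+^2\le\mathbb E\,e^{2N(u_N(z)-p_N(z))}=1.$$
Therefore
$$\mathbb E\sum_{N\ge1}\int(u_N-p_N)_+^2\,dm\le\sum_{N\ge1}\frac1{N^2}<\infty.\tag{4}$$
So, almost surely, $(u_N-p_N)_+\to0$ in $L^2(m)$, and hence in $L^1(m)$. By Lemma 2 and dominated convergence, with majorant $|z|+4+|U|$, we also have $(p_N-U)_+\to0$ in $L^1(m)$.

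Lemma 3, applied to $\nu_N$ and to $\mu_{\rm sc}$, gives $\int(u_N-U)\,dm\ge0$. Since $|t|=2t_+-t$, it follows that almost surely
$$\int|u_N-U|\,dm\le2\int(u_N-U)_+\,dm\le2\int(u_N-p_N)_+\,dm+2\int(p_N-U)_+\,dm\longrightarrow0.$$
By (2), $u_N\to U$ in $L^1_{\rm loc}(\mathbb C)$. On the same event, for every $\varphi\in C_c^\infty(\mathbb C)$,
$$\int\varphi\,d\nu_N-\int\varphi\,d\mu_{\rm sc}=\frac1{2\pi}\int(u_N-U)\,\Delta\varphi\,dA\longrightarrow0.$$
Since $\nu_N$ and $\mu_{\rm sc}$ are probability measures, $\nu_N\to\mu_{\rm sc}$ weakly. This proves Theorem 1. ∎

## 3. Variance profiles

This section is not needed for Theorem 1. The proof above used neither orthogonal or unitary invariance nor the shape of the semicircle, and it extends as follows.

**Theorem 2.** *Let $H_N$ be Hermitian $N\times N$ matrices on one probability space. Suppose that for each $N$ the entries on and above the diagonal are independent centred Gaussian vectors in $\mathbb C=\mathbb R^2$, possibly degenerate. Assume that*
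$$\varepsilon_N:=\max_{j,k}\mathbb E|(H_N)_{jk}|^2\to0,\qquad \sup_N\frac1N\mathbb E\operatorname{Tr}H_N^2<\infty.$$
*Let $\mu_N$ be the mean eigenvalue distribution of $H_N$, and let $\zeta_{j,N}$ be the zeros of $\operatorname{Per}(zI-H_N)$. Then almost surely, for every bounded continuous $f:\mathbb C\to\mathbb C$,*
$$\frac1N\sum_{j=1}^Nf(\zeta_{j,N})-\int f(ix)\,d\mu_N(x)\longrightarrow0.$$

This covers, for example, normalized Gaussian band matrices whose bandwidth tends to infinity arbitrarily slowly. It is a Hermitian counterpart, for Gaussian entries, of the comparison in [8].

*Proof.* Keep the notation $u_N,p_N,\nu_N$. Lemma 1 holds with the same proof. The matrix $H_N$ is distributed as the image of a standard Gaussian vector under a linear map of norm at most $\sqrt{2\varepsilon_N}$ into Hilbert–Schmidt space. The proof of Lemma 2 therefore gives, for $z\notin\mathbb R$ and a constant $C$,
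$$p_N(z)\le U_{\mu_N}(z)+\frac{2\varepsilon_N}{(\operatorname{Im}z)^2},\qquad p_N(z)\le|z|+C.\tag{5}$$

For $K=1,2,\dots$, let $m_K$ be the image of $m$ under $z\mapsto Kz$. The bound (4) holds for each $m_K$. So, almost surely, $(u_N-p_N)_+\to0$ in $L^1(m_K)$ for all $K$. Fix such an outcome.

The measures $\mu_N$ have bounded second moments. Every subsequence thus has a further subsequence along which $\mu_N$ converges weakly to a probability measure $\mu$ on $\mathbb R$ with finite second moment. It suffices to show that $\nu_N\to\mu$ along it. As before, (5) and dominated convergence give $(u_N-U_\mu)_+\to0$ in $L^1(m_K)$ along this subsequence.

Recall that $G\ge0$ and that $G=0$ on $[-2,2]$. For real $x$ with $|x|>2$ we have $G(x)\le\log(2+|x|)\le x^2$. Rescaling (3) gives
$$\int(u_N-U_\mu)\,dm_K\ge-\int G(x/K)\,d\mu(x)\ge-\frac1{K^2}\int_{|x|>2K}x^2\,d\mu(x).$$
By (2), the density of $m_K$ is at least $1/(64\pi K^2)$ on $\{|z|\le K\}$. Using $|t|=2t_+-t$ again, we obtain, for every $r\le K$,
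$$\limsup_N\int_{|z|\le r}|u_N-U_\mu|\,dA\le64\pi\int_{|x|>2K}x^2\,d\mu(x).$$
Letting $K\to\infty$ shows that $u_N\to U_\mu$ in $L^1_{\rm loc}(\mathbb C)$. Taking Laplacians as in Section 2 gives $\nu_N\to\mu$. ∎

## References

1. G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.
2. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
3. L. Eldar and S. Mehraban, *Approximating the permanent of a random matrix with vanishing mean*, FOCS 2018; arXiv:1711.09457.
4. R. Feng and D. Yao, *Rotated semicircle laws for permanental roots of Gaussian random matrices*, arXiv:2608.26038 (2026).
5. Y. V. Fyodorov, *On permanental polynomials of certain random matrices*, Int. Math. Res. Not. 2006, Article ID 61570.
6. C. D. Godsil and I. Gutman, *On the matching polynomial of a graph*, in *Algebraic Methods in Graph Theory*, Vol. I, North-Holland, 1981, 241–249.
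7. A. Guionnet and O. Zeitouni, *Concentration of the spectral measure for large matrices*, Electron. Commun. Probab. 5 (2000), 119–136.
8. Y. Han and Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, arXiv:2611.25547 (2026).
9. F. Koehler and P. K. Leung, *Wigner matrices and the $\alpha$-determinant*, arXiv:2611.30883 (2026).
10. E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
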